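\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\csimp{c^{\mathrm{simp}}}
\def\cHL{c^{\mathrm{HL}}}
\def\csurg{c^{\mathrm{surg}}}
\def\sHL{s_{\mathrm{HL}}}
\def\ssurg{s_{\mathrm{surg}}}

\begin{document}

\title[Linear bounds for simplicial complexity]
{Linear bounds for the simplicial complexity of 3-manifolds
from ribbons and handle slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cha's linear bounds for the simplicial
complexity of a 3-manifold in terms of surgery presentations and
Heegaard splittings.  The surgery bound comes from coning a single cell
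decomposition.  The Heegaard bound then follows by handle slides, with
constant $432$ in place of $552$.  A Betti number count shows that both
bounds are asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a new proof of the inequalities of Cha~\cite{Cha18}
between three measures of the size of a 3-manifold.  We work in the PL
category, and $M$ always denotes a closed connected orientable
3-manifold.

\subsubsection*{Simplicial complexity}

All our triangulations are simplicial complexes.

\begin{definition}
The \emph{simplicial complexity} $\csimp(M)$ is the least number of
tetrahedra needed to triangulate~$M$.
\end{definition}

Allowing arbitrary face pairings gives a smaller invariant, for which
see~\cite{Mat07}.  Two barycentric subdivisions make such a gluing
simplicial, but they multiply the number of tetrahedra by $576$, which
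is too much for the estimates below.

\subsubsection*{Heegaard-Lickorish complexity}

The \emph{Lickorish generators} of the mapping class group of the genus
$g$ surface $\Sigma_g$ are the positive and negative Dehn twists about
$3g-1$ standard curves $\alpha_i$, $\beta_i$, $\gamma_i$
\cite{Lic62,Lic64}.  Regluing the standard Heegaard splitting of $S^3$
by a mapping class produces a 3-manifold.  The curves and the gluing
are specified in Section~\ref{sec:heegaard}.

\begin{definition}
The \emph{Heegaard-Lickorish complexity} $\cHL(M)$ is the least length
of a word in the Lickorish generators, in any genus, which
produces~$M$.
\end{definition}

\begin{theoremalpha}\label{thm:A}
If $M\ne S^3$, then $\csimp(M)\le 432\cdot\cHL(M)$.
\end{theoremalpha}

This implies \cite[Theorem~A]{Cha18}, where the constant is~$552$.

\subsubsection*{Surgery complexity}

Let $L\subset S^3$ be a link with integer framings~$f_i$.  Write $c(L)$
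for its crossing number, $f(L)$ for $\sum|f_i|$, and $n(L)$ for the
number of its zero framed components which are unknotted and split from
the others.

\begin{definition}
The \emph{surgery complexity} $\csurg(M)$ is the least value of
$2c(L)+f(L)+n(L)$ among framed links $L$ on which surgery yields~$M$.
\end{definition}

\begin{theoremalpha}\label{thm:B}
If $M\ne S^3$, then $\csimp(M)\le 72\cdot\csurg(M)$.
\end{theoremalpha}

This is \cite[Theorem~B]{Cha18}.  Cha proves his two inequalities by
separate constructions.  Each cuts a link exterior into small blocks
and prescribes compatible triangulations of the blocks.  For Heegaard
splittings he also triangulates two handlebodies and bounds their
genus.  The second construction is needed because his comparison of
$\csurg$ with $\cHL$ is quadratic \cite[Theorem~3.2]{Cha18}.

We make two simplifications.  In Section~\ref{sec:surgery} we cut $S^3$
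open along a ribbon around the link and cone the resulting cells.  No
block has to be triangulated by hand, and the result is simplicial
because one explicit graph has no multiple edges.  In
Section~\ref{sec:heegaard} we show that
\[
  \csurg(M)\le 6\cdot\cHL(M),
\]
so that Theorem~\ref{thm:A} is a corollary of Theorem~\ref{thm:B}.

Several ingredients come from earlier work.  We position the link using
Menasco's bubbles~\cite{Men84}.  From \cite{Cha18} we take the
reduction to connected diagrams, the use of two meridian disks in each
filling torus, and the idea of correcting framings along diagonals.
Related decompositions, with eight tetrahedra per crossing and four per
curl, are known in the theory of edge-colored graphs
\cite{KL94,Cas00,CC21}.  These need not be simplicial, and their
barycentric subdivisions are too large to give Theorem~\ref{thm:B}.
The links in Section~\ref{sec:heegaard} are essentially the plat
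presentations of Matveev and Polyak~\cite{MP94}, in which a linear
comparison of $\csurg$ with $\cHL$ is implicit.  We construct these
links directly and count their crossings and framings.

\subsubsection*{Optimality of Theorems~\ref{thm:A} and~\ref{thm:B}}

Let $\sHL(\ell)$ be the largest value of $\csimp(M)$ subject to
$\cHL(M)\le\ell$.  Define $\ssurg(k)$ in the same way using~$\csurg$.

\begin{theoremalpha}\label{thm:C}
For all integers $\ell,k\ge1$,
\[
  \lfloor \ell/2\rfloor-1\le\sHL(\ell)\le432\,\ell,
  \qquad
  k-1\le\ssurg(k)\le72\,k.
\]
\end{theoremalpha}

Thus both functions grow linearly, which gives
\cite[Theorem~C]{Cha18}.  The proof is in Section~\ref{sec:optimal}.

\subsubsection*{Relation to Cheeger-Gromov invariants}

Cha derives optimality from lower bounds for the particular manifolds
$L(n,1)$ (see \cite[Theorem~D]{Cha18}), which rest on the estimates of
$L^2$ $\rho$-invariants in~\cite{Cha16}.  Those lens space bounds are
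independent of Theorems~\ref{thm:A} and~\ref{thm:B}.  We neither use
nor reprove them.

\section{Triangulations from surgery diagrams}
\label{sec:surgery}

Let $D\subset S^2$ be a diagram, with $c$ crossings, of a framed link
with components~$L_i$.  Denote by $f_i$ and $w_i$ the framing and the
writhe of~$L_i$.  Let $p_i$ be the number of times $L_i$ passes through
a crossing, so that a self-crossing counts twice.  Then $p_i$ is even,
$|w_i|\le p_i/2$, and $\sum p_i=2c$.  A \emph{kink} is an edge of $D$
joining a crossing to itself.

\begin{lemma}\label{lem:diagram}
Suppose $D$ is connected and has no kink.  Choose integers
\[
  k_i\ge\max\{3,\;2p_i,\;2|f_i-w_i|\},
\]
and put $k=\sum k_i$.  Then the manifold $M$ obtained by surgery on the
link satisfies $\csimp(M)\le 24k+48c$.
\end{lemma}

We first deduce Theorem~\ref{thm:B}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $L$ realize $\csurg(M)$.  It is nonempty since $M\ne S^3$.  Take a
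diagram $D$ with $c(L)$ crossings; by minimality it has no kink.  The
manifold $M$ is the connected sum of the manifolds given by the
connected pieces of~$D$.  Removing a tetrahedron from each of two
triangulations and gluing the boundaries shows that $\csimp$ is
subadditive under connected sum.  Hence the estimate of
Lemma~\ref{lem:diagram} holds for $D$ even if $D$ is disconnected.

Put $k_i=2p_i+3|f_i|$, except that $k_i=3$ when $p_i=f_i=0$.  This
choice is allowed, because $p_i$ is even and
$2|f_i-w_i|\le2|f_i|+p_i$.  Each exceptional component is a split zero
framed unknot.  So $k\le4c(L)+3f(L)+3n(L)$, and
\[
  \csimp(M)\le 24k+48c(L)\le 72\bigl(2c(L)+f(L)+n(L)\bigr).\qedhere
\]
\end{proof}

For Lemma~\ref{lem:diagram} we use a standard variant of barycentric
subdivision in which edges are left undivided.  A cell decomposition is
\emph{regular} if each closed cell is an embedded ball whose boundary
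is a union of cells.

\begin{lemma}\label{lem:cone}
Suppose $M$ has a regular cell decomposition with no multiple edges,
whose 2-cells have $s$ sides in total.  Then $\csimp(M)\le2s$.
\end{lemma}

\begin{proof}
The 1-skeleton is a simplicial complex.  Replace each 2-cell, and then
each 3-cell, by the cone on its boundary from a new vertex.  Attaching
the cone on a subcomplex to a simplicial complex gives a simplicial
complex, so we obtain a triangulation.  The 2-cells are divided into
$s$ triangles.  Each of these is the base of two tetrahedra, and every
tetrahedron has one such base.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diagram}]
We construct a decomposition as in Lemma~\ref{lem:cone}.

\smallskip\noindent\emph{Step 1: ribbons.}
Regard $S^2$ as a standard sphere in~$S^3$.  At each crossing place a
small ball, called a \emph{bubble}, whose equator lies in~$S^2$.  Let
$P$ be the union of the boundaries of the bubbles and the part of $S^2$
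outside them.  Then $P$ divides $S^3$ into embedded closed balls: the
bubbles, one ball above, and one below.  Put the link in $P$ by running
each overpass across the upper hemisphere of its bubble and each
underpass across the lower one.  Widen $L_i$ within $P$ to a narrow
annulus $R_i$, its \emph{ribbon}.  The ribbon represents the blackboard
framing~$w_i$.

The ribbons meet each equator in four arcs, which we call \emph{rungs}.
The four arcs between them are called \emph{corners}.  The ribbons and
the equators cut the rest of $P$ into embedded closed disks, which we
call \emph{walls}.  There are two quadrilateral walls on each
hemisphere and, since $D$ is connected, one wall for each region
of~$D$.  A corner is a side of three walls.  A rung is a side of just
one, which lies on the hemisphere that its strand does not use.

\smallskip\noindent\emph{Step 2: the exterior.}
The ribbon $R_i$ is crossed by $2p_i$ rungs.  Add disjoint cross arcs
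outside the bubbles to bring the total to~$k_i$.  Label their endpoints
$u_j,v_j$ $(j\in\mathbb Z/k_i)$ in cyclic order, with all the $u_j$ on
one boundary circle.  These points will be the vertices.  Call the arcs
$u_ju_{j+1}$ and $v_jv_{j+1}$ of $\partial R_i$ \emph{rails}.

Cut $S^3$ open along the ribbons.  This gives the link exterior $E$, in
which the balls and walls are still embedded.  Its $i$th boundary torus
$T_i$ consists of two copies of $R_i$, the \emph{front} and the
\emph{back}, joined along the rails.  Between consecutive cross arcs
draw the \emph{diagonal} $u_jv_{j+1}$ on the front and the diagonal
$v_ju_{j+1}$ on the back.  Now erase the cross arcs, keeping only the
copy of each rung to which its wall is attached.  The rails and
diagonals cut $T_i$ into the quadrilaterals
\[
  u_{j-1}u_jv_{j+1}v_j \quad\text{(front)},\qquad
  v_{j-1}v_ju_{j+1}u_j \quad\text{(back)},
\]
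and a rung $u_jv_j$ cuts one of these into two triangles.  The walls
meet $\partial E$ exactly in the rails and rungs.  So these polygons,
the walls and the balls form a regular cell decomposition of~$E$.

There are no multiple edges.  Since $k_i\ge3$, the rails and diagonals
join each pair $\{u_j,v_j\}$ to the next pair once in each of the four
possible ways.  A rung joins the two vertices of one pair.  The corners
are mutually disjoint, and each joins two neighboring rungs of a
bubble.  Such rungs are not consecutive on a ribbon, because $D$ has no
kink.

\smallskip\noindent\emph{Step 3: the filling.}
Choose $2|f_i-w_i|\le k_i$ of the indices~$j$.  In $\partial R_i$,
replace the two rails from $\{u_j,v_j\}$ to $\{u_{j+1},v_{j+1}\}$ by
the two diagonals, for each chosen~$j$.  The number of replacements is
even, so the result is a pair of disjoint edge cycles on $T_i$, each of
length~$k_i$.  At every replacement one cycle moves from the $u$ side
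to the $v$ side across the front, while the other moves from the $v$
side to the $u$ side across the back.  Both therefore gain half a
meridian, always in the same direction.  Exchanging the names front and
back reverses this direction.  Choosing the names suitably for each
$i$, we obtain two cycles of slope $w_i+(f_i-w_i)=f_i$.

These cycles bound disjoint meridian disks in the solid torus which the
surgery attaches to $T_i$, and the disks cut it into two embedded
balls.  Adding these disks and balls gives a regular cell decomposition
of $M$ with no new edges.

\smallskip\noindent\emph{Step 4: the count.}
The edges are as follows.
\[
\begin{array}{l|cccc}
 & \text{rails} & \text{diagonals} & \text{rungs} & \text{corners}\\
 \hline
 \text{number of edges} & 2k & 2k & 4c & 4c\\
 \text{2-cells of $E$ at each edge} & 3 & 2 & 3 & 3
\end{array}
\]
The 2-cells of $E$ thus have $10k+24c$ sides, and the meridian disks
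have $2k$ more.  Lemma~\ref{lem:cone} gives $\csimp(M)\le2(12k+24c)$.
\end{proof}

\begin{remark}
Although we do not need it, the term $48c$ can be removed.  Leave the
$8c$ triangles on the tori undivided, and cut each of the $4c$ walls on
the bubbles along a diagonal instead of coning it.  The new edges are
distinct, join neighboring rungs, and are not corners, so the complex
is still simplicial.  This saves $24c$ triangles and gives
$\csimp(M)\le24k$.  When $c>0$, the choice $k_i=2p_i+2|f_i-w_i|$
recovers the estimate $96c+48\sum|f_i-w_i|$ of \cite[Lemma~2.1]{Cha18}.
\end{remark}

\section{Surgery diagrams from Heegaard splittings}
\label{sec:heegaard}

We begin with the conventions.  Let $F\subset\mathbb R^2$ be a disk
with $g$ round holes centered on the horizontal axis, numbered from
left to right.  Put $H=F\times[-1,1]\subset S^3$ and
$\Sigma_g=\partial H$, and let $H'$ be the complementary handlebody.
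The curve $\alpha_i$ is the boundary of the $i$th hole in
$F\times\{0\}$.  The curve $\beta_i$ bounds the disk $B_i\subset H$
lying over the segment which runs straight down from the $i$th hole to
the outer boundary of~$F$.  The curve $\gamma_i$ bounds the disk
$C_i\subset H$ lying over the segment of the axis between holes $i$
and~$i+1$.  A mapping class $h$ produces the manifold obtained by
gluing $x\in\partial H'$ to $h(x)\in\partial H$.

\begin{theorem}\label{thm:compare}
Every $M$ satisfies $\csurg(M)\le6\cdot\cHL(M)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Theorems~\ref{thm:B} and~\ref{thm:compare}: $72\cdot6=432$.
\end{proof}

For a framed link $L$ in the interior of $H$, let $H_L$ be the result
of surgery on $H$ along $L$, so that $\partial H_L=\Sigma_g$.  Framings
are measured in~$S^3$.  We use three basic facts about surgery; see
\cite[Chapter~9]{Rol76} and \cite[Chapter~5]{GS99}.

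\begin{enumerate}
\item[(i)] The Dehn twist about the boundary of a properly embedded
disk in $H$ extends over $H$ by twisting along the disk.  It induces a
homeomorphism $H_L\to H_{L'}$, where $L'$ is $L$ with a full twist in
the strands through the disk.  The framing changes by $\pm1$ on a
component meeting the disk once, and is unchanged on a component
missing it.

\item[(ii)] Let $A$ be a copy of $\alpha_i$ pushed into a collar of
$\Sigma_g$ which misses~$L$.  Either Dehn twist about $\alpha_i$
extends to a homeomorphism $H_L\to H_{L\cup A}$, where $A$ has framing
$+1$ or $-1$ according to the sign of the twist~\cite{Lic62}.

\item[(iii)] Sliding a component $K$ over a component $A$ inside $H$
does not change $H_L$ relative to its boundary.  If $K$ and $A$ have
linking number zero, the slide adds the framing of $A$ to that of~$K$.
\end{enumerate}

We draw links in $H$ as diagrams in~$F$.  A \emph{cup} is a semicircle
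running closely around the lower half of a hole, with its ends on the
axis.  Call a diagram \emph{tidy} if its part on or below the axis
consists of disjoint cups, at most one for each hole, and different
cups belong to different components.  The \emph{weight} of a diagram
with $c$ crossings and framings $f_i$ is
\[
  2c+\sum_i\max\{1,|f_i|\}.
\]
It is at least $2c(L)+f(L)+n(L)$, where $L$ is the link represented.

\begin{lemma}\label{lem:tidy}
Let $h$ be a product of $\ell$ Lickorish generators.  There is a framed
link $L\subset H$ having a tidy diagram of weight at most $6\ell$, and
a homeomorphism $H\to H_L$ whose restriction to $\Sigma_g$
represents~$h$.
\end{lemma}

\begin{proof}
For $\ell=0$ take the empty link.  For the inductive step, let $L$ have
a tidy diagram and let $\tau$ be a generator.  It suffices to extend
$\tau$ to a homeomorphism $H_L\to H_{L'}$, where $L'$ has a tidy
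diagram whose weight is larger by at most~$6$.

Suppose $\tau$ is a twist about $\beta_i$ or~$\gamma_i$, and apply~(i).
The disk $B_i$ meets $L$ at most once, so twisting along it only
changes at most one framing by~$\pm1$.  The disk $C_i$ meets $L$ at
most twice, in different components.  Twisting along it adds at most
two crossings, which we draw just above the axis, and changes at most
two framings by~$\pm1$.  In both cases the diagram stays tidy and its
weight grows by at most $4+1+1=6$.

Suppose $\tau$ is a twist about~$\alpha_i$, and apply~(ii).  This adds
a $(\pm1)$-framed circle $A$ around the $i$th hole, closer to the hole
than the rest of the diagram.  If that hole had no cup, the new diagram
is tidy and the weight has grown by~$1$.

Otherwise let $K$ be the component containing the old cup.  We slide
$K$ over~$A$.  Draw the framed parallel $A'$ of $A$ just outside $A$,
with its two crossings with $A$ above the axis.  Form the band sum of
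$K$ and $A'$ along the strip between the old cup and the lower half
of~$A'$.  This deletes both of these arcs and joins their ends by two
short arcs, which we push above the axis.  The only cup left at this
hole is the lower half of the new component $A$, so the diagram is
tidy.  Before the slide $K$ and $A$ had no mutual crossing, so by~(iii)
the framing of $K$ changes by~$\pm1$.  The two new crossings, this
change, and the component $A$ increase the weight by at most
$4+1+1=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $h$ be a word of length $\ell=\cHL(M)$ which produces $M$, and
apply Lemma~\ref{lem:tidy} to~$h^{-1}$.  The homeomorphism $H\to H_L$
and the identity of $H'$ together identify $M$ with $H_L\cup H'$, which
is the result of surgery on $L\subset S^3$.  Hence
$\csurg(M)\le 2c(L)+f(L)+n(L)\le6\ell$.
\end{proof}

\begin{remark}
Without the slide, parallel copies of $\alpha_i$ accumulate, and each
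later twist about $\beta_i$, $\gamma_{i-1}$ or $\gamma_i$ involves all
of them.  This accumulation causes the quadratic growth discussed in
\cite[Remark~3.4]{Cha18}.  With the slide, the components form a
chainmail link in the sense of Polyak; see \cite[Section~2]{Ago23} for
these links and their relation to~\cite{MP94}.
\end{remark}

\section{Optimality of the linear bounds}
\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bounds follow from Theorems~\ref{thm:A} and~\ref{thm:B},
together with $\csimp(S^3)\le5$.

For the lower bounds, let $M_k$ be the connected sum of $k$ copies of
$S^1\times S^2$.  If $M_k$ is triangulated with $t$ tetrahedra, the
1-skeleton of the dual cell decomposition is a connected graph with $t$
vertices and $2t$ edges.  Therefore $k=b_1(M_k)\le t+1$, that is,
$\csimp(M_k)\ge k-1$.

Surgery on the zero framed unlink of $k$ components gives $M_k$, so
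$\csurg(M_k)\le k$.  On $\Sigma_k$, the curves $\alpha_i$ and $\beta_i$
meet once and miss the other such pairs.  Writing $\tau$ for positive
Dehn twists, it follows that $\prod_i\tau_{\alpha_i}\tau_{\beta_i}$
carries each $\alpha_i$ to $\beta_i$ up to isotopy.  This word of
length $2k$ thus produces $M_k$, and $\cHL(M_k)\le2k$.  The manifolds
$M_k$ and $M_{\lfloor\ell/2\rfloor}$ give the two lower bounds.
\end{proof}

\end{document}
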